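\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{framework}{Framework}
\newcommand{\N}{{\bf n}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{Functional van den Berg-Kesten-Reimer Inequalities in Distribution, with a Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The functional BKR inequality of Goldstein and Rinott bounds the mean of $\max_{K\cap L=\emptyset}\underline f_K(\X)\underline g_L(\X)$ by the mean of $f(\X)g(\Y)$, where $\X$ has independent coordinates and $\Y$ is an independent copy. The corresponding stochastic ordering is false. We show that it holds up to a factor $e$: for every increasing $\phi$ and every $t$,
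$$
\PP\Big(\max_{K\cap L=\emptyset}\phi\big(\underline f_K(\X),\underline g_L(\X)\big)\ge t\Big)\le e\,\PP\big(\phi(f(\X),g(\Y))\ge t\big),
$$
and the constant $e$ is best possible, even for products.

For means, we treat any number of functions, arbitrary coordinatewise couplings on both sides, and every $\phi$ built from increasing functions by sums, products and increasing convex maps. This includes the dual inequality of Kahn, Saks and Smyth for any number of functions. For two or three functions, the continuous increasing $\phi$ that satisfy the BKR inequality are exactly the supermodular ones. We also extend the product inequality to countably many coordinates with infinite witness sets, a case left open by Arratia, Garibaldi and Hales.
\end{abstract}

\section{Introduction}
Let $(S_i,\mathbb S_i,P_i)$, $i\in\N=\{1,\ldots,n\}$, be probability spaces with product $(S,\mathbb S,P)$. For $\x\in S$ and $K\subseteq\N$, write $[\x]_K$ for the set of points that agree with $\x$ on $K$. Events $A_1,\ldots,A_m$ {\em occur disjointly} at $\x$ if $[\x]_{K_j}\subseteq A_j$ for some pairwise disjoint $K_1,\ldots,K_m$. When $S$ is finite, the probability of this is at most $\prod_jP(A_j)$. This is the BKR inequality, due to van den Berg and Kesten [\ref{vbk}] for increasing events and to Reimer [\ref{reim}] in general.

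For measurable $f:S\to[0,\infty)$, let $\underline f_K(\x)$ be the essential infimum of $f$ over $[\x]_K$, with respect to the coordinates outside $K$. Goldstein and Rinott [\ref{gr}] proved the following. Its second half extends the dual inequality of Kahn, Saks and Smyth [\ref{kss}].

\begin{theorem}[{[\ref{gr}]}]\label{GR}
If $\X,\Y$ are independent with law $P$, and $f,g$ are non-negative and measurable, then
$$
E\max_{K\cap L=\emptyset}\underline f_K(\X)\underline g_L(\X)\le Ef(\X)g(\Y),\qquad
E\max_{K\cap L=\emptyset}\underline f_K(\X)\underline g_L(\Y)\le Ef(\X)g(\X).
$$
\end{theorem}

In [\ref{gr}] the first inequality is also given for $m$ functions, and it is strengthened to a stochastic ordering when the functions are all increasing or all decreasing. Baron and Kahn [\ref{bk}] prove a related ordering for the number of increasing events that occur disjointly. As noted in [\ref{vbk}] and [\ref{bk}], such statements fail without monotonicity. For a single fair bit, take $f(x)=1+x$ and $g(x)=2-x$. The first maximum in Theorem \ref{GR} is then always $2$, while $f(\X)g(\Y)\ge2$ with probability $3/4$. Our main purpose is to determine what remains true in distribution for arbitrary functions.

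We work throughout in the following setting. Monotonicity is meant in the weak, coordinatewise sense.

\begin{framework}\label{fw}
For $j=1,\ldots,m$ and $K\subseteq\N$, the functions $f_j,f_{j,K}:S\to[0,\infty)$ are measurable, $f_{j,K}$ depends only on the coordinates in $K$, and $f_{j,K}\le f_j$ almost surely.

The tuple $(\X^1,\ldots,\X^m)$ is a {\em coordinatewise coupling}: each $\X^j$ has law $P$, and the $n$ columns $(X_i^1,\ldots,X_i^m)$ are independent. The tuple $(\Y^1,\ldots,\Y^m)$ is another coordinatewise coupling. For an increasing Borel function $\phi:[0,\infty)^m\to[0,\infty)$, put
\begin{align*}
M_\phi&=\max_{K_1,\ldots,K_m\ {\rm disjoint}}\phi\big(f_{1,K_1}(\X^1),\ldots,f_{m,K_m}(\X^m)\big),\\
T_\phi&=\phi\big(f_1(\Y^1),\ldots,f_m(\Y^m)\big).
\end{align*}
\end{framework}

The essential infima $f_{j,K}=\underline{f_j}_K$ satisfy these requirements; see Sections 3.1 and 5 of [\ref{gr}]. So do the minima over $[\x]_K$ when $S$ is finite. In the {\em standard case} the $\X^j$ are all equal and the $\Y^j$ are independent. In the {\em dual case} the $\X^j$ are independent and the $\Y^j$ are all equal. Theorem \ref{GR} says that $EM_\phi\le ET_\phi$ for $\phi(z)=z_1z_2$ in these two cases.

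\begin{theorem}\label{tail}
In Framework \ref{fw}, let the $\Y^j$ be independent. Then for all $t$,
\begin{equation}\label{eq:tail}
\PP(M_\phi\ge t)\le e^{m-1}\,\PP(T_\phi\ge t).
\end{equation}
For $m=2$ the constant $e$ is best possible, even in the standard case with $S=\{0,1\}^n$ and $\phi(z)=z_1z_2$. For general $m$, no constant smaller than $e^{\lfloor m/2\rfloor}$ is valid for all $\phi$.
\end{theorem}

We next ask for which $\phi$ the inequality between means holds with no loss.

\begin{definition}
A function $\phi:[0,\infty)^m\to[0,\infty)$ is of {\em rank type} if it is continuous along increasing sequences and, for each finite $R\subset[0,\infty)$, its restriction to $R^m$ is a pointwise limit of functions
\begin{equation}\label{eq:rank}
z\mapsto c\,\dim\big(U_1(z_1)\cap\cdots\cap U_m(z_m)\big).
\end{equation}
Here $c>0$, and each $U_j(\cdot)$ is an increasing family of subspaces of one finite dimensional real vector space $H$.
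\end{definition}

\begin{proposition}\label{closure}
Every non-negative, increasing, left continuous function of one coordinate is of rank type. If $\phi$ and $\phi'$ are of rank type, so are $\phi+\phi'$, $\phi\phi'$ and $\psi\circ\phi$, for any increasing convex $\psi:[0,\infty)\to[0,\infty)$.
\end{proposition}

\begin{theorem}\label{rank}
In Framework \ref{fw}, $EM_\phi\le ET_\phi$ for every $m$, every $\phi$ of rank type, and any two coordinatewise couplings.
\end{theorem}

The choice $\phi(z)=\prod_jz_j$ gives Theorem \ref{GR}, and also the dual inequality for any number of functions. For sums and products we obtain an ordering, and a tail bound whose constant does not depend on $m$.

\begin{corollary}\label{icx}
In Framework \ref{fw}, let $\phi(z)$ be $\sum_jz_j$ or $\prod_jz_j$.
\begin{enumerate}
\item $E\psi(M_\phi)\le E\psi(T_\phi)$ for every increasing convex $\psi:[0,\infty)\to[0,\infty)$.
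\item If $\theta>0$ and $\PP(T_\phi\ge s)\le c\,e^{-\theta(s-t)}$ for all $s$, then $\PP(M_\phi\ge t)\le ec$.
\end{enumerate}
\end{corollary}

Recall that $\phi$ is {\em supermodular} if its mixed second differences in every pair of distinct coordinates are non-negative. For two or three functions this is the exact condition.

\begin{theorem}\label{super}
Let $m\in\{2,3\}$, and let $\phi:[0,\infty)^m\to[0,\infty)$ be continuous and increasing. Then $EM_\phi\le ET_\phi$ holds in every instance of Framework \ref{fw} with independent $\Y^j$ if and only if $\phi$ is supermodular. Supermodularity is necessary for every $m$, already in the standard case.
\end{theorem}

Our last result removes the assumption that $n$ is finite. Arratia, Garibaldi and Hales [\ref{agh}] proved the BKR inequality on countable products when the sets $K_j$ are required to be finite, and left the unrestricted case open. Write $E^*$ for outer expectation.

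\begin{theorem}\label{infinite}
Let $S=\prod_{i\ge1}S_i$ with $S_i\subseteq[0,1]$ Borel, and let $\X$ have a product law on $S$. If $f_1,\ldots,f_m$ are non-negative, Borel and integrable, then
$$
E^*\sup_{K_1,\ldots,K_m}\ \prod_{j=1}^m\ \inf_{\y\in[\X]_{K_j}}f_j(\y)\le\prod_{j=1}^mEf_j(\X),
$$
where the supremum is over all pairwise disjoint sets of coordinates, finite or infinite.
\end{theorem}

Two natural statements remain unproved. We do not know whether Theorem \ref{super} holds for $m\ge4$. Theorem \ref{rank} cannot settle this, because dimensions of subspaces obey Ingleton's inequality [\ref{ing}] and general supermodular functions need not. We also do not know whether, for sums, the constant in \eqref{eq:tail} can be taken independent of $m$. Section \ref{sharp} shows that such a constant would have to exceed $2.82$, so it cannot be $e$.

Attaching linearly independent vectors to the points of disjoint occurrence is Reimer's idea [\ref{reim}]. His main lemma compares the identity coupling of fair bits with the antipodal one, and Radhakrishnan and Tassion [\ref{rt}] interpolate between these couplings for increasing events. We obtain our vectors from a generic change of basis and use semicontinuity of rank, a device familiar from quantum satisfiability [\ref{lmss}]. The convex and supermodular orderings have counterparts for negatively associated variables in [\ref{shao}] and [\ref{cv}]. The step from part 1 to part 2 of Corollary \ref{icx} goes back to Kemperman; see [\ref{ben}] and [\ref{fre}]. The upper bound in Theorem \ref{tail} adapts that step, and needs only the product case of Theorem \ref{rank}.

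Section \ref{appl} gives applications, Section \ref{proofs} proves the upper bounds, and Section \ref{sharp} contains the extremal examples. The reduction to finite spaces is in Section \ref{appendix}.

\section{Applications}\label{appl}

\begin{example}{\bf Counting Disjoint Occurrences}\label{count}
\rm Let $S$ be finite, let $A_1,\ldots,A_m$ be arbitrary events, and let $D$ be the largest number of them that occur disjointly. Let $B$ be a sum of independent Bernoulli variables with means $P(A_j)$. Then
\begin{equation}\label{eq:count}
\PP(D\ge r)\le e\,\PP(B\ge r)\quad\mbox{for every integer }r.
\end{equation}
Baron and Kahn [\ref{bk}] prove this without the factor $e$ for increasing events. For arbitrary events they prove a Chernoff bound.

To see \eqref{eq:count}, take the standard case with $f_j=\one_{A_j}$, $f_{j,K}(\x)=\one([\x]_K\subseteq A_j)$ and $\phi(z)=\sum_jz_j$. Then $M_\phi=D$ and $T_\phi$ has the law of $B$. The sequence $G(k)=\PP(B\ge k)$ is log-concave, since the mass function of $B$ is. If $0<G(r)<1$, then $\theta=\log(G(r-1)/G(r))$ is positive, and for real $s$,
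$$
\PP(B\ge s)=G(\lceil s\rceil)\le G(r)e^{-\theta(s-r)}.
$$
Part 2 of Corollary \ref{icx} now applies. If $G(r)=0$, use part 1 with $\psi(u)=(u-r+1)_+$. The case $G(r)=1$ is trivial.

The best constant in \eqref{eq:count} is at least $2$. Indeed, for $n$ fair bits and the $2n$ events $\{x_i=0\}$, $\{x_i=1\}$, we have $D=n$, while $\PP(B\ge n)\to1/2$.
\end{example}

\begin{example}{\bf Paths on Graphs}
\rm Orient the edges of a finite graph independently, and let $A_j$ be the event that there is a directed path from $u_j$ to $v_j$. These events are in general not monotone. Inequality \eqref{eq:count} bounds the tail of the largest number of pairs $(u_j,v_j)$ that can be joined by edge disjoint directed paths.

For the dual case, take $m$ independent copies of the orientation. Consider the event that there are edge disjoint paths $\gamma_1,\ldots,\gamma_m$, with $\gamma_j$ directed from $u_j$ to $v_j$ in the $j$th copy. By Theorem \ref{rank}, its probability is at most $P(A_1\cap\cdots\cap A_m)$.
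\end{example}

\begin{example}{\bf Order Statistics}
\rm Let $n\ge2$, let $X_1,\ldots,X_n$ be independent with values in $[0,1]$, and let $\Y$ be an independent copy of $\X$. Put $f_{1,K}(\x)=\max_{i\in K}x_i$ and $f_{2,K}(\x)=\max_{i\in K}(1-x_i)$, with empty maxima equal to $0$, and let $f_j=f_{j,\N}$. Theorem \ref{tail} with $\phi(z)=z_1+z_2$ decouples the two ends of the sample range:
$$
\PP\big(\max_iX_i-\min_iX_i\ge t\big)\le e\,\PP\big(\max_iX_i-\min_iY_i\ge t\big).
$$
\end{example}

\section{Proofs}\label{proofs}
\subsection{Proofs of Proposition \ref{closure} and Theorem \ref{rank}}

\noindent{\bf Proof of Proposition \ref{closure}:} Continuity along increasing sequences is preserved by all the operations. Fix $R$, and call \eqref{eq:rank} with $c=1$ a {\em dimension function}.

An increasing function of $z_j$ with non-negative integer values is a dimension function: let $U_j$ be a suitable flag and let all other $U_l$ equal $H$. Direct sums of subspaces add dimension functions. Tensor products multiply them, because
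$$
\bigcap_j(U_j\otimes U_j')=\Big(\bigcap_jU_j\Big)\otimes\Big(\bigcap_jU_j'\Big).
$$
Approximating real coefficients by rationals now gives the claims about functions of one coordinate, sums and products.

Since $\psi$ is continuous, it remains to treat $\psi(c\,d)$ for a dimension function $d$. By monotonicity and convexity of $\psi$,
$$
\psi(c\,d)=\psi(0)+\sum_{0\le r<\dim H}b_r(d-r)_+\quad\mbox{with }b_r\ge0.
$$
Choose a subspace $H'$ of codimension $r$ in general position with respect to the finitely many spaces $\bigcap_jU_j(z_j)$. Replacing $U_1(\cdot)$ by $U_1(\cdot)\cap H'$ shows that $(d-r)_+$ is a dimension function. \qed

\medskip
By Lemma \ref{reduce}, it suffices to prove Theorem \ref{rank}, and the sufficiency in Theorem \ref{super}, in the following {\em uniform model}.
\begin{itemize}
\item The space is $\Omega=\{1,\ldots,N\}^n$, $P$ is uniform, and $f_j=\max_Kf_{j,K}$.
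\item All the $\X^j$ equal one uniform point $\X$.
\item For Theorem \ref{rank}, $\Y^j=\sigma_j\X$, where $\sigma_j\in{\rm Sym}(N)^n$ acts coordinatewise. For Theorem \ref{super}, the $\Y^j$ are independent.
\end{itemize}
Let $R$ be a finite set containing all values of all the $f_{j,K}$. For each $\x\in\Omega$ choose sets $K_j(\x)$ attaining the maximum in $M_\phi$, and put $F_j(\x)=f_{j,K_j(\x)}(\x)$ and $F=(F_1,\ldots,F_m)$. Then $M_\phi=\phi(F(\X))$, and
\begin{equation}\label{eq:witness}
f_j(\y)\ge F_j(\x)\quad\mbox{for all }\y\in[\x]_{K_j(\x)}.
\end{equation}
Keeping $F$ fixed, enlarge $K_1(\x)$ so that the $K_j(\x)$ partition $\N$. This preserves \eqref{eq:witness}.

Let $V=(\R^N)^{\otimes n}$, with basis $e_\x=e_{x_1}\otimes\cdots\otimes e_{x_n}$. For $A\subseteq\Omega$, let $V_A$ be the span of $\{e_\x:\x\in A\}$. The group ${\cal G}=GL_N(\R)^n$ acts on $V$ factor by factor, and on $V\otimes H$ through $V$. It contains ${\rm Sym}(N)^n$.

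A property holds for {\em generic} $g$ if it holds outside the zero set of a nonzero polynomial in the matrix entries of $g$. Any finitely many generic properties hold simultaneously for some invertible $g$.

\begin{lemma}\label{semi}
Let $W_1,\ldots,W_m$ be subspaces of $V\otimes H$, and let $h\in{\cal G}^m$. For generic $g\in{\cal G}^m$,
$$
\dim\bigcap_jg_jW_j\le\dim\bigcap_jh_jW_j.
$$
The same holds for generic $(g_2,\ldots,g_m)$ when $g_1=h_1$ is held fixed.
\end{lemma}

\pf The intersection is isomorphic to the kernel of the map $(w_j)_j\mapsto(g_jw_j-g_{j+1}w_{j+1})_{j<m}$ on $\bigoplus_jW_j$. The matrix of this map is polynomial in $g$. A largest minor that is nonzero at $h$ is nonzero for generic $g$. \qed

\medskip
For $g=(g_{j,i})\in{\cal G}^m$ and $\x\in\Omega$, define
$$
v_\x(g)=\bigotimes_{i=1}^ng_{j(i),i}\,e_{x_i},\quad\mbox{where $j(i)$ is determined by }i\in K_{j(i)}(\x).
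$$

\begin{lemma}\label{basis}
For generic $g$, the vectors $v_\x(g)$, $\x\in\Omega$, form a basis of $V$. For all $g\in{\cal G}^m$, all $\x$ and all $j$,
\begin{equation}\label{eq:incl}
g_j^{-1}v_\x(g)\in V_{[\x]_{K_j(\x)}}.
\end{equation}
\end{lemma}

\pf The determinant of the vectors $v_\x(g)$ is a polynomial in $g$, equal to $1$ when all the matrices are the identity. For $i\in K_j(\x)$, the $i$th tensor factor of $g_j^{-1}v_\x(g)$ is $e_{x_i}$, which gives \eqref{eq:incl}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{rank}:} We must show that
\begin{equation}\label{eq:goal}
\sum_\x\phi(F(\x))\le\sum_\y\phi\big(f_1(\sigma_1\y),\ldots,f_m(\sigma_m\y)\big).
\end{equation}
With $F$ fixed, this is linear in $\phi$ and is preserved under limits. So we may take $\phi(z)=\dim\bigcap_jU_j(z_j)$. Put
$$
W_j=\bigoplus_\y e_\y\otimes U_j(f_j(\y)),\qquad H(\x)=\bigcap_jU_j(F_j(\x)).
$$
By \eqref{eq:witness}, $H(\x)\subseteq U_j(f_j(\y))$ for every $\y\in[\x]_{K_j(\x)}$. Hence \eqref{eq:incl} gives $v_\x(g)\otimes H(\x)\subseteq g_jW_j$ for every $j$. For generic $g$ the spaces $v_\x(g)\otimes H(\x)$ form a direct sum. Together with Lemma \ref{semi}, this yields
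$$
\sum_\x\dim H(\x)\le\dim\bigcap_jg_jW_j\le\dim\bigcap_j\sigma_j^{-1}W_j.
$$
The left side is the left side of \eqref{eq:goal}. Since $\sigma_j^{-1}W_j=\bigoplus_\y e_\y\otimes U_j(f_j(\sigma_j\y))$, the right side is the right side of \eqref{eq:goal}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{icx}:} For part 1, apply Theorem \ref{rank} to $\psi\circ\phi$. For part 2, take $\psi(u)=\theta(u-t+1/\theta)_+$, which is at least $1$ on $[t,\infty)$. Then
$$
\PP(M_\phi\ge t)\le E\psi(T_\phi)=\theta\int_{t-1/\theta}^\infty\PP(T_\phi\ge s)\,ds\le ec.\eqno\square
$$

\subsection{The Tail Inequality}

\noindent{\bf Proof of \eqref{eq:tail}:} Let $U=\{z:\phi(z)\ge t\}$ and $Z_j=f_j(\Y^j)$. For $u,r\ge0$ define
$$
a_j(u)=-\log\PP(Z_j\ge u),\qquad Q_j(r)=\max\{u\ge0:\PP(Z_j\ge u)\ge e^{-r}\}.
$$
The maximum exists because $u\mapsto\PP(Z_j\ge u)$ is left continuous and tends to $0$. We have
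\begin{equation}\label{eq:quantile}
Q_j(r)\ge u\quad\mbox{if and only if}\quad r\ge a_j(u).
\end{equation}
Thus, if $\xi$ is standard exponential, $Q_j(\xi)$ has the law of $Z_j$, and $a_j(Q_j(\xi))\le\xi$. It follows that $\PP(a_j(Z_j)\ge s)\le e^{-s}$ for all real $s$. In particular $a_j(Z_j)<\infty$ almost surely.

For $s\in[-1,\infty)^{m-1}$, write $Q(s+1)=(Q_j(s_j+1))_{j<m}$, and define increasing functions
$$
\chi_j(u)=\one(a_j(u)\ge s_j)\quad(j<m),\qquad\chi_m(u)=\one\big((Q(s+1),u)\in U\big).
$$
Let $B_s$ be the event that $\prod_j\chi_j(f_{j,K_j}(\X^j))=1$ for some disjoint $K_1,\ldots,K_m$. Apply Theorem \ref{rank}, with $\phi$ the product, to the functions $\chi_j\circ f_j$ and $\chi_j\circ f_{j,K}$. Since the $Z_j$ are independent, this gives
$$
\PP(B_s)\le e^{-(s_1+\cdots+s_{m-1})}\,\PP\big((Q(s+1),Z_m)\in U\big).
$$
Integrate over $s$ and substitute $r_j=s_j+1$. As the variables $Q_j(\xi)$ have the laws of the $Z_j$, we obtain
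\begin{equation}\label{eq:int}
\int_{[-1,\infty)^{m-1}}\PP(B_s)\,ds\le e^{m-1}\,\PP\big((Z_1,\ldots,Z_m)\in U\big).
\end{equation}

Now suppose that $M_\phi\ge t$, and choose disjoint $K_j$ such that the point $z=(f_{j,K_j}(\X^j))_j$ lies in $U$. Almost surely $a_j(z_j)\le a_j(f_j(\X^j))<\infty$ for all $j$. Let $s$ satisfy $a_j(z_j)-1\le s_j\le a_j(z_j)$ for all $j<m$. For these $j$ we have $\chi_j(z_j)=1$, and $Q_j(s_j+1)\ge z_j$ by \eqref{eq:quantile}. Since $U$ is an increasing set, $\chi_m(z_m)=1$ as well. So $B_s$ occurs for every $s$ in a cube of volume one. By Tonelli's theorem, the left side of \eqref{eq:int} is at least $\PP(M_\phi\ge t)$. \qed

\subsection{Supermodular Functions}

We return to the uniform model.

\begin{lemma}\label{evade}
If $W$ is a subspace of $V$ and $A\subseteq\Omega$, then $\dim(W\cap gV_A)\le P(A)\dim W$ for generic $g\in{\cal G}$.
\end{lemma}

\pf Order $\Omega$ linearly, and call the first index at which a nonzero vector has a nonzero coefficient its leading index. By row reduction, the number of leading indices occurring in a subspace equals its dimension. Let $I$ be the set of those occurring in $W$. For $\sigma\in{\rm Sym}(N)^n$ we then have $\dim(W\cap\sigma V_A)\le|I\cap\sigma A|$. The group acts transitively on $\Omega$, so the right side averages to $P(A)|I|$. Choose $\sigma$ for which it is at most its average, and apply Lemma \ref{semi}. \qed

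\medskip
\noindent{\bf Proof of Theorem \ref{super}:} For necessity, take one fair bit $x$, a point $z\in[0,\infty)^m$, and $\delta,\delta'>0$. Let $f_1=z_1+\delta x$, $f_2=z_2+\delta'(1-x)$, and $f_j=z_j$ for $j>2$. Write $\phi_{ab}=\phi(z_1+a\delta,z_2+b\delta',z_3,\ldots,z_m)$. In the standard case, $EM_\phi\le ET_\phi$ reads
$$
\tfrac12(\phi_{10}+\phi_{01})\le\tfrac14(\phi_{00}+\phi_{10}+\phi_{01}+\phi_{11}).
$$
This is supermodularity in the first two coordinates. Other pairs are treated in the same way.

For sufficiency we may take $m=3$, adding a dummy variable if $m=2$. Write $R=\{r_0<\cdots<r_L\}$. For $s\in R$, put $A_j^s=\{f_j\ge s\}$ and $W_j^s=g_jV_{A_j^s}$. By \eqref{eq:witness} and \eqref{eq:incl},
\begin{equation}\label{eq:member}
v_\x(g)\in W_j^{F_j(\x)}\quad\mbox{for all $\x$ and $j$.}
\end{equation}

We first choose $g_1$ and $g_2$. For each $s,t\in R$, some permutation $\sigma$ satisfies $|A_1^s\cap\sigma A_2^t|\le N^nP(A_1^s)P(A_2^t)$, by averaging. So by Lemma \ref{semi}, for generic $(g_1,g_2)$,
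\begin{equation}\label{eq:two}
\dim(W_1^s\cap W_2^t)\le N^nP(A_1^s)P(A_2^t)\quad\mbox{for all }s,t\in R.
\end{equation}
For generic $(g_1,g_2)$ the determinant in Lemma \ref{basis} is also nonzero when $g_3$ is the identity. Fix $g_1,g_2$ with both properties.

Any two flags in a vector space have a common adapted basis. Thus $V$ has a basis $\cal B$ such that each $W_1^s$ and each $W_2^t$ is spanned by a subset of $\cal B$. For $w\in{\cal B}$ and $j=1,2$, let $\zeta_j(w)=\max\{s\in R:w\in W_j^s\}$. Regard $\zeta=(\zeta_1,\zeta_2)$ as a random vector by taking $w$ uniform. Then \eqref{eq:two} says that
\begin{equation}\label{eq:nqd}
\PP(\zeta_1\ge s,\zeta_2\ge t)\le P(A_1^s)P(A_2^t).
\end{equation}
For an increasing set $U\subseteq R^2$, let $W_U$ be the span of those $w$ with $\zeta(w)\in U$. It has dimension $N^n\PP(\zeta\in U)$, and it contains $W_1^s\cap W_2^t$ whenever $(s,t)\in U$.

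The spaces $W_U$ do not depend on $g_3$. We may therefore choose $g_3$ so that the $v_\x(g)$ form a basis, and so that the bound of Lemma \ref{evade} holds for every pair $(W_U,A_3^s)$. If $(F_1(\x),F_2(\x))\in U$ and $F_3(\x)\ge s$, then $v_\x(g)\in W_U\cap W_3^s$ by \eqref{eq:member}. Counting these independent vectors gives
\begin{equation}\label{eq:third}
P\big((F_1,F_2)\in U,\ F_3\ge s\big)\le\PP(\zeta\in U)\,P(A_3^s).
\end{equation}

On $R^3$ we can write
$$
\phi(z)=\sum_{l=0}^L\Delta_l(z_1,z_2)\one(z_3\ge r_l),
$$
where $\Delta_0=\phi(\cdot,\cdot,r_0)$ and $\Delta_l=\phi(\cdot,\cdot,r_l)-\phi(\cdot,\cdot,r_{l-1})$ for $l\ge1$. Each $\Delta_l$ is non-negative and increasing, because $\phi$ is non-negative, increasing and supermodular. It is therefore a non-negative combination of indicators of increasing sets, and \eqref{eq:third} gives
$$
EM_\phi\le E\bar\phi(\zeta),\quad\mbox{where }\bar\phi(z_1,z_2)=E\phi(z_1,z_2,f_3(\Y^3)).
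$$
The function $\bar\phi$ is non-negative, increasing and supermodular. Taking differences in both variables writes it, on $R^2$, as a non-negative combination of the indicators $\one(z_1\ge s,z_2\ge t)$. By \eqref{eq:nqd},
$$
E\bar\phi(\zeta)\le E\bar\phi(f_1(\Y^1),f_2(\Y^2))=ET_\phi.\eqno\square
$$

\subsection{Infinitely Many Coordinates}

\noindent{\bf Proof of Theorem \ref{infinite}:} Regard the law of $\X$ as a measure on the compact space $C=[0,1]^{\mathbb N}$, and set $f_j=\infty$ on the null set $C\setminus S$. Write $f_j$ as a countable positive combination of indicators of Borel sets, and enlarge these to open sets by outer regularity. Given $\epsilon>0$, this produces a lower semicontinuous $h_j\ge f_j$ on $C$ with $Eh_j(\X)\le Ef_j(\X)+\epsilon$.

For $K\subseteq\mathbb N$, let $h_{j,K}(\x)$ be the minimum of $h_j$ over the points of $C$ that agree with $\x$ on $K$. By compactness, $h_{j,K}$ is lower semicontinuous, and hence Borel. For $\x\in S$ it is at least the infimum of $f_j$ over $[\x]_K\subseteq S$. With $[d]=\{1,\ldots,d\}$, we claim that
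\begin{equation}\label{eq:compact}
h_{j,K\cap[d]}(\x)\uparrow h_{j,K}(\x)\quad\mbox{as }d\to\infty.
\end{equation}
The left side increases and is bounded by the right side. Minimizers for the left side have a subsequential limit $\y$, which agrees with $\x$ on $K$. By lower semicontinuity, $h_j(\y)$ is at most the limit of the left side. This proves \eqref{eq:compact}.

Let $\Gamma_d$ be the maximum of $\prod_j\min(d,h_{j,K_j})$ over disjoint $K_j\subseteq[d]$. The $\Gamma_d$ increase to a Borel function $\Gamma$. By \eqref{eq:compact}, $\Gamma$ dominates on $S$ the supremum in the theorem. The standard case of Theorem \ref{rank} on $[0,1]^d$ gives
$$
E\Gamma_d(\X)\le\prod_jE\min(d,h_{j,[d]}(\X))\le\prod_j(Ef_j(\X)+\epsilon).
$$
Let $d\to\infty$ and then $\epsilon\to0$. \qed

\section{Sharpness of the constants}\label{sharp}

In this section we are in the standard case, and $f_{j,K}(\x)$ is the minimum of $f_j$ over $[\x]_K$. We use $\phi(z)=\sum_jz_j$ unless stated otherwise. Exponentiating the functions turns sums into products. The following construction was suggested by the extremal measures for the local lemma in Shearer [\ref{she}].

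\medskip
\noindent{\bf Proof of the lower bounds in Theorem \ref{tail}:} Fix $k\ge1$ and $q=k/(k+1)$. Let $X_1,X_2,\ldots$ be independent bits with $\PP(X_i=0)=q$, and let $n\ge k$. For $\x\in\{0,1\}^n$, define:
\begin{itemize}
\item $f_1(\x)$, the largest $s\le n$ such that $x_1,\ldots,x_s$ contains no $k$ consecutive zeros;
\item $f_2(\x)$, the length of the final run of zeros in $\x$.
\end{itemize}
Take $t=n+k-1$.

For $r\ge1$, let $C_r$ be the event that $X_r=1$ and that $X_1,\ldots,X_r$ contains no $k$ consecutive zeros. Let $C_0$ be the sure event. Put $w_r=q^{-r}\PP(C_r)$ for $r\ge0$, and $w_r=0$ for $r<0$. Splitting according to the position of the previous $1$ gives, for $r\ge1$,
$$
w_r=\frac{1-q}{q}\sum_{d=1}^kw_{r-d}=\frac1k\sum_{d=1}^kw_{r-d}.
$$
Since $w_0=1$, induction shows that $1/k\le w_r\le1$ for all $r\ge0$.

Let $0\le r\le n-k+1$, and suppose that $C_r$ occurs and $X_{r+1}=\cdots=X_n=0$. The first $r$ coordinates then force $f_1\ge r+k-1$, and the remaining ones force $f_2\ge n-r$. So $M_\phi\ge t$. These events are disjoint for different $r$, and therefore
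\begin{equation}\label{eq:lower}
\PP(M_\phi\ge t)\ge q^n\sum_{r=0}^{n-k+1}w_r.
\end{equation}

On the other side, $P(f_2=n)=q^n$, and $P(f_2=n-r)=(1-q)q^{n-r}$ for $1\le r\le n$. Also $k-1\le f_1\le n$, and $P(f_1\ge s)=\PP(C_{s+1})/(1-q)$ for $0\le s\le n$. By independence,
\begin{equation}\label{eq:upper}
\PP(T_\phi\ge t)=q^n\Big(1+q^k\sum_{r=1}^{n-k+1}w_{r+k}\Big).
\end{equation}
The sums in \eqref{eq:lower} and \eqref{eq:upper} tend to infinity with $n$, and differ by at most $k+1$. Hence
$$
\liminf_{n\to\infty}\frac{\PP(M_\phi\ge t)}{\PP(T_\phi\ge t)}\ge q^{-k}=\Big(1+\frac1k\Big)^k,
$$
and this tends to $e$ as $k\to\infty$.

For general $m$, place $\lfloor m/2\rfloor$ copies of the example on disjoint blocks of coordinates, and take $\phi(z)=\min_{l\le m/2}(z_{2l-1}+z_{2l})$. The expressions in \eqref{eq:lower} and \eqref{eq:upper} are then both raised to the power $\lfloor m/2\rfloor$. \qed

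\medskip
By \eqref{eq:count}, the constant $e$ suffices for sums of any number of indicators. It does not suffice for sums of arbitrary functions.

\begin{proposition}
If $\PP(M_\phi\ge t)\le c\,\PP(T_\phi\ge t)$ holds for sums, for all $m$ and in every standard case, then
$$
c\ge\frac{4(e-1)}{2e-3}>2.82.
$$
\end{proposition}

\pf Start from the preceding example with $k=1$, and let $T_0=f_1(\Y^1)+f_2(\Y^2)$. Here $w_r=1$ for all $r\ge0$. By \eqref{eq:upper} and the same computation at level $n+1$,
$$
\PP(T_0\ge n)=2^{-n}(n+2)/2,\qquad\PP(T_0>n)=2^{-n}(n+1)/4.
$$

Add $d$ coordinates, each uniform on $\{1,\ldots,L\}$, where $L\ge2$. With $\epsilon=1/(L+1)$, add the $dL$ functions $\epsilon^l\one(x_{n+l}=b)$, for $1\le l\le d$ and $1\le b\le L$. Let $t=n+\sum_l\epsilon^l$. The new coordinate $n+l$ always contributes $\epsilon^l$ to the maximum, so \eqref{eq:lower} gives $\PP(M_\phi\ge t)\ge(n+1)2^{-n}$.

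Next, $T_\phi-t=T_0-n+Z$, where $Z=\sum_l\epsilon^l(B_l-1)$ and the $B_l$ are independent binomial $(L,1/L)$ variables, independent of $T_0$. We have $|Z|<1$, and $Z$ has the sign of the first nonzero $B_l-1$. Thus
$$
\PP(T_\phi\ge t)=\PP(T_0>n)+\PP(T_0=n)\PP(Z\ge0).
$$
Letting $n\to\infty$ gives $c\ge4/(1+\PP(Z\ge0))$. As $L\to\infty$ and then $d\to\infty$, the probability $\PP(Z\ge0)$ tends to $(1-2/e)/(1-1/e)$, which yields the stated bound. \qed

\section{Appendix on Approximation}\label{appendix}

\begin{lemma}\label{reduce}
Let $\phi$ be increasing and continuous along increasing sequences. If $EM_\phi\le ET_\phi$ in every uniform model with $\Y^j=\sigma_j\X$, then it holds throughout Framework \ref{fw}. If it holds in every uniform model with independent $\Y^j$, then it holds in Framework \ref{fw} whenever the $\Y^j$ are independent.
\end{lemma}

\pf Replacing $f_j$ by $\max_Kf_{j,K}$ can only decrease $ET_\phi$. From now on $f_j$ denotes this maximum, also after the $f_{j,K}$ are modified.

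Replace $f_{j,K}$ by $\min(k,2^{-k}\lfloor2^kf_{j,K}\rfloor)$. This does not increase $T_\phi$, and the new $M_\phi$ increases to the old one as $k\to\infty$. By monotone convergence, we may assume that all values lie in a finite set $R$.

The level sets of $f_{j,K}$ can be approximated in measure by finite unions of rectangles in the coordinates $K$. So for $\epsilon>0$ there are finite measurable partitions of the $S_i$, and $R$-valued functions $f'_{j,K}$, such that $f'_{j,K}$ depends only on the cells containing $x_i$, $i\in K$, and $P(f'_{j,K}\ne f_{j,K})<\epsilon$. Each $\X^j$ and $\Y^j$ has law $P$. Hence this replacement changes both expectations by at most $m2^n\epsilon\max_{R^m}\phi$. We may therefore assume that each $S_i$ is finite.

Both expectations are now continuous in the laws $\mu_i$ of $(X_i^j)_j$ and $\nu_i$ of $(Y_i^j)_j$. The pairs $(\mu_i,\nu_i)$ whose $2m$ marginals all agree form a rational polytope, in which rational points are dense. So we may assume that all these probabilities are multiples of $1/N$. In the independent case, approximate $\mu_i$ alone and let $\nu_i$ be the product of its marginals.

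There are then maps $\xi_i^j,\eta_i^j:\{1,\ldots,N\}\to S_i$ such that $(\xi_i^j)_j$ and $(\eta_i^j)_j$ carry the uniform law to $\mu_i$ and $\nu_i$. The fibres of $\xi_i^j$ and $\eta_i^j$ over each point have equal sizes, so $\eta_i^j=\xi_i^j\circ\sigma_{j,i}$ for some permutation $\sigma_{j,i}$. Composing $f_{j,K}$ with $(\xi_1^j,\ldots,\xi_n^j)$ gives a uniform model with the same two expectations. In the independent case the same composition works with independent uniform $\Y^j$. \qed

\section*{Bibliography}
\begin{enumerate}
\item\label{agh} Arratia, R., Garibaldi, S. and Hales, A. W. (2015) The van den Berg--Kesten--Reimer operator and inequality for infinite spaces. arXiv:1508.05337.

\item\label{bk} Baron, J. D. and Kahn, J. (2019) A natural extension of the BK inequality. arXiv:1905.02883.

\item\label{ben} Bentkus, V. (2004) On Hoeffding's inequalities. {\em Ann. Probab.} {\bf 32}, 1650--1673.

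\item\label{cv} Christofides, T. C. and Vaggelatou, E. (2004) A connection between supermodular ordering and positive/negative association. {\em J. Multivariate Anal.} {\bf 88}, 138--151.

\item\label{fre} Fresen, D. J. (2022) Optimal tail comparison under convex majorization. arXiv:2207.01872.

\item\label{gr} Goldstein, L. and Rinott, Y. (2015) Functional van den Berg-Kesten-Reimer inequalities and their duals, with applications. arXiv:1508.07267. Revision of {\em J. Theoret. Probab.} {\bf 20} (2007), 275--293.

\item\label{ing} Ingleton, A. W. (1971) Representation of matroids. In {\em Combinatorial Mathematics and its Applications}, 149--167, Academic Press, London.

\item\label{kss} Kahn, J., Saks, M. and Smyth, C. (2011) The dual BKR inequality and Rudich's conjecture. {\em Combin. Probab. Comput.} {\bf 20}, 257--266.

\item\label{lmss} Laumann, C. R., Moessner, R., Scardicchio, A. and Sondhi, S. L. (2010) Phase transitions and random quantum satisfiability. {\em Quantum Inf. Comput.} {\bf 10}, 1--15.

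\item\label{rt} Radhakrishnan, R. R. and Tassion, V. (2024) Strict inequalities for arm exponents in planar percolation. arXiv:2410.23250.

\item\label{reim} Reimer, D. (2000) Proof of the van den Berg-Kesten conjecture. {\em Combin. Probab. Comput.} {\bf 9}, 27--32.

\item\label{shao} Shao, Q.-M. (2000) A comparison theorem on moment inequalities between negatively associated and independent random variables. {\em J. Theoret. Probab.} {\bf 13}, 343--356.

\item\label{she} Shearer, J. B. (1985) On a problem of Spencer. {\em Combinatorica} {\bf 5}, 241--245.

\item\label{vbk} van den Berg, J. and Kesten, H. (1985) Inequalities with applications to percolation and reliability. {\em J. Appl. Probab.} {\bf 22}, 556--569.
\end{enumerate}
\end{document}
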